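\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ez}{\e\Z^N}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator*{\osc}{osc}

\title[Convergence and error bounds for lattice crystalline flows]{Unconditional convergence and error bounds for lattice crystalline curvature flows}
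\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crystalline flows, lattice approximation, minimizing movements, error estimates}

\begin{document}

\begin{abstract}
We study the fully discrete variational scheme for crystalline curvature flow proposed by Chambolle, De Gennaro and Morini. Its convergence was known for pair interactions of finite range and the natural mobility, provided that the weights are commensurable or that the mesh size $\e$ is at most of the order of the time step $h$. We remove these restrictions: the scheme converges however $\e$ and $h$ tend to zero, for every mobility and for a class of interactions which generates every norm. For pair interactions of finite range we also bound the error, through singularities, by $C(\sqrt\e+\sqrt{h|\log h|})$. With commensurable weights and the natural mobility, $\sqrt\e$ improves to $\e$. Both orders in $\e$ are optimal, and the order in $h$ is optimal up to the logarithm.
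\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the approximation, on a lattice and in discrete time, of sets $E(t)\subseteq\R^N$ moving with outer normal velocity
\begin{equation}\label{law}
V=-\psi(\nu_{E(t)})\,\kappa^\phi_{E(t)} .
\end{equation}
The surface tension $\phi$ and the mobility $\psi$ are arbitrary norms, and $\kappa^\phi$ is the mean curvature associated with $\phi$. The choice $\psi=\phi$ is called the natural mobility. We are mostly interested in the crystalline case, where the Wulff shape of $\phi$ is a polytope and $\kappa^\phi$ is a nonlocal quantity.

The level set formulation of \eqref{law} is well posed in every dimension, by the work of Chambolle, Morini, Novaga and Ponsiglione \cite{CMP,CMNP} and, with viscosity methods, of Giga and Po\v z\'ar \cite{GP}. The solution is the limit of the minimizing movements of \cite{ATW,LS}. In the form given to them in \cite{Ch,CC}, these alternate two operations: computing the signed distance to the current set, and solving a Rudin--Osher--Fatemi (ROF) problem with that distance as datum.

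On a lattice $\ez$, the obvious version of this procedure fails unless $\e\ll h$, where $h$ is the time step. Interfaces are pinned or move with a wrong speed, as shown by Braides, Gelli and Novaga \cite{BGN}; see also \cite{MY}. Chambolle, De Gennaro and Morini \cite{CDM} found a redistancing operator $\sd$ which retains information below the mesh size, and introduced the scheme
\begin{equation}\label{scheme}
u^{k}=R^\e_h\big(\sd(u^{k-1})\big),\qquad E^k=\{u^k\le0\},
\end{equation}
where $R_h^\e$ solves the lattice ROF problem. They proved its convergence \cite[Theorem 5.2 and Corollary 5.5]{CDM} under three assumptions:
\begin{itemize}
\item[(a)] the energy is a pair interaction of finite range, so that
\begin{equation}\label{zono}
\phi(p)=\sum_{j=1}^m\beta_j|e_j\cdot p|,\qquad \beta_j>0,\quad e_1,\dots,e_m\in\Z^N\setminus\{0\}\text{ spanning }\R^N;
\end{equation}
\item[(b)] the mobility is the natural one;
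\item[(c)] either the weights $\beta_j$ satisfy a rationality condition, or $\e=O(h)$.
\end{itemize}
The reason for (c) is that one redistancing may cause an error of order $\e$, and there are $1/h$ of them per unit time. The same authors later analysed explicit diffusion/redistancing schemes for the isotropic flow when $h\gtrsim\e^2$ \cite{CDM2}. Neither paper gives error estimates. A related limit, from nonlocal Minkowski flows in the continuum to \eqref{law}, was obtained by Anastasi, Cagnetti and Morini \cite{ACM} under a compatibility condition between $\phi$ and $\psi$.

Our first result, Theorem~\ref{th:conv}, is that none of (a), (b), (c) is needed. The scheme \eqref{scheme} converges as $(\e,h)\to(0,0)$, uniformly with respect to the initial set, for every mobility and for every pair interaction with finite first moment. The interaction may also depend on $\e$ and involve more than two sites at a time, and in this way every norm $\phi$ is reached.

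Our second result, Theorem~\ref{th:rate}, is quantitative and assumes only (a). It states that, for $kh\le T$, the set $E^k$ lies between the exact evolutions of the inner and outer parallel sets of the initial set at distance
\begin{equation}\label{introrate}
C\Big(\inf_{\ell}\big(\ell\e+\theta(\ell)\sqrt T\big)+\sqrt{h\log(2+T/h)}\Big).
\end{equation}
Here $\theta(\ell)$ measures how well the unit ball of the polar norm $\psi^\circ$ is approximated using integer directions of length at most $\ell$; see \eqref{theta}. The spatial part of \eqref{introrate} is always $O(\sqrt\e)$. It is $O(\e^{2/3})$ for the law $V=-\kappa^\phi$, and $O(\e)$ for the natural mobility with commensurable weights. Thus rationality is irrelevant for convergence. It does, however, govern the rate: Theorem~\ref{th:lower} shows that no bound $o(\sqrt\e)$ holds for all weights, even for nearest neighbours on $\Z^3$ with the natural mobility.

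We do not pass to the limit in the equation for the distance function, as is done in \cite{CDM}. We estimate directly the distance between the lattice evolution and a continuum minimizing movement with a different time step. There are three ingredients.

The first is a commutation inequality between ROF resolvents and erosions. Under (a) we obtain it by lifting both the lattice problem and the continuum problem to $\R^m$. There the anisotropy is a weighted $\ell^1$ norm, for which lattice solutions are exact continuum solutions, a fact known from \cite{LMM,KSS}. The dependence on the two time steps is modelled on the dimensional estimates for the heat semigroup in \cite{BGL,Ku}. The second ingredient is a family of slightly bent distance functions, which are exact barriers for the redistancing whatever the norm. The third is a double induction in the manner of Crandall and Liggett \cite{CL}, which we linearize by a Hopf--Cole transformation.

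We do not know whether the logarithm in \eqref{introrate} is necessary; the term $\sqrt h$ is. We give no rate outside assumption (a), and we do not consider forcing terms.

\medskip

Section~\ref{sec:flows} collects what we need about the continuum flow. Section~\ref{sec:rof} deals with the lattice ROF problem and the commutation inequalities, and Section~\ref{sec:scheme} with the redistancing and the basic comparison estimate. The main theorems are stated and proved in Section~\ref{sec:conv}, and the lower bounds in Section~\ref{sec:opt}. Two technical lemmas are proved in the appendices.

\section{Level set crystalline curvature flows}\label{sec:flows}

Let $N\ge2$. We write $\|x\|=\psi^\circ(x)$, $B=\{\|x\|\le1\}$ and $\W=\{\phi^\circ\le1\}$. Distances, diameters and Lipschitz constants refer to $\|\cdot\|$, and the distance to the empty set is $+\infty$. The signed distance to $E$ is $d_E=\dist(\cdot,E)-\dist(\cdot,\R^N\setminus E)$.

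\begin{proposition}[{\cite{CC}, \cite[Proposition 4.1]{CMP}}]\label{prop:crof}
For any norm $\phi$, in any dimension, any $\tau>0$ and any $g\in L^2_{\rm loc}$, there is exactly one $u\in BV_{\rm loc}\cap L^2_{\rm loc}$ such that
\[
u-\tau\Div z=g,\qquad \phi^\circ(z)\le1,\qquad z\cdot Du=\phi(Du)
\]
for some vector field $z$. The map $R_\tau\colon g\mapsto u$ is order preserving.
\end{proposition}

By uniqueness $R_\tau$ is odd and commutes with translations and with the addition of constants, so it does not increase Lipschitz constants. For Lipschitz $u$ we write $b\in\A(u)$ if $b=\Div z$ with $z\in\partial\phi(\nabla u)$ a.e. Then $u=R_\tau g$ means $(u-g)/\tau\in\A(u)$. Testing the equation with a bump function of width $\sqrt\tau$ gives
\begin{equation}\label{sqrt}
|R_\tau g-g|\le C_0\sqrt\tau\qquad\text{for $1$-Lipschitz }g .
\end{equation}
All resolvents in this paper are understood to fix the constants $\pm\infty$, and to be the identity when the step is $0$.

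Given a Lipschitz function $U_0$, the level set minimizing movement is defined by
\[
T_\tau E=\{R_\tau d_E\le0\},\qquad U^\tau(x,t)=\inf\big\{\lambda: x\in T_\tau^{[t/\tau]}\{U_0\le\lambda\}\big\}.
\]

\begin{theorem}[{\cite[Section 5]{CMNP}}]\label{th:cmnp}
As $\tau\to0$, $U^\tau$ converges locally uniformly to a continuous function $U$, the level set flow of \eqref{law} starting from $U_0$. It depends continuously on $(\phi,\psi)$, in the sense of locally uniform convergence. For smooth norms it is the viscosity solution of $U_t=\psi(\nabla U)\Div\nabla\phi(\nabla U)$, and for $\psi=\phi$ it is the distributional level set flow of \cite{CMP}.
\end{theorem}

Since $\phi$ and $\psi$ are even, the smooth equation is invariant under composition with continuous functions, monotone or not (see \cite{ES} and \cite[Chapter 4]{Gi}). By approximation, for all norms,
\begin{equation}\label{relabel}
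f\circ U\text{ is the flow starting from }f\circ U_0,\text{ for every Lipschitz }f\colon\R\to\R.
\end{equation}
This fact is used only in Section~\ref{sec:opt}.

\section{The discrete Rudin--Osher--Fatemi problem}\label{sec:rof}

\subsection{Interactions and resolvents}
A \emph{cluster} is a finite set $K\subset\Z^N$ with $0\in K$ and $\#K\ge2$. An \emph{interaction} assigns to each cluster a weight $\beta(K)\ge0$, with $\sum_K\beta(K)\,\#K\diam K<\infty$. Its total variation and its surface tension are
\[
TV^\e_\beta(v)=\e^{N-1}\sum_{j\in\ez}\sum_K\beta(K)\osc_{j+\e K}v,\qquad
\phi_\beta(p)=\sum_K\beta(K)\osc_{e\in K}\,p\cdot e ,
\]
where $\osc=\max-\min$. By the \emph{finite range case} we mean that of \cite{CDM}: $\beta(\{0,e_j\})=\beta_j$ as in \eqref{zono}, and all other weights vanish.

\begin{definition}
A family of interactions $(\beta_\e)_{\e>0}$ is \emph{admissible} for the norm $\phi$ if, as $\e\to0$, $\phi_{\beta_\e}\to\phi$ pointwise and
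\begin{equation}\label{local}
\sum_{K:\ \e\diam K>\delta}\beta_\e(K)\,\#K\diam K\longrightarrow0\qquad\text{for every }\delta>0.
\end{equation}
\end{definition}

\begin{remark}
Any fixed interaction for which $\phi_\beta$ is a norm is admissible. For pair interactions this only asks for a finite first moment and for directions spanning $\R^N$. Every norm $\phi$ has an admissible family: give weight $\sqrt\e/2$ to the single cluster $\Z^N\cap\e^{-1/2}\W$. Energies of this kind belong to the class of submodular discrete perimeters, for which see \cite{CGL}.
\end{remark}

For $v\colon\ez\to\R$ we write $a\in\A_\e(v)$ if
\begin{equation}\label{defA}
a_i=\frac1\e\sum_K\beta(K)\sum_{e\in K}\big(\xi^-_{i-\e e,K}(e)-\xi^+_{i-\e e,K}(e)\big),
\end{equation}
where $\xi^+_{j,K}$ and $\xi^-_{j,K}$ are probability vectors on $K$, carried respectively by the maximum points and the minimum points of $e\mapsto v_{j+\e e}$. Thus $-\e^Na$ is formally a subgradient of $TV_\beta^\e$ at $v$; for pairs, $a=-D_\e^*z$ in the notation of \cite{CDM}. We always have $|a|\le\e^{-1}\sum_K\beta(K)\#K$. Directly from the definitions,
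\begin{equation}\label{contrast}
\A_\e(v)\subseteq\A_\e(f\circ v),\qquad \A(u)\subseteq\A(f\circ u)
\end{equation}
for nondecreasing $f$ (Lipschitz, in the second inclusion).

\begin{lemma}\label{lem:overlap}
Let $a\in\A_\e(v)$ and $b\in\A_\e(w)$, and let $O$ be a nonempty set of the form $\{v-w>\lambda\}$ or $\{v>\lambda\}\cap\{w<\lambda'\}$. Then $\inf_O(a-b)\le0$.
\end{lemma}

\begin{proof}
Let $\varphi_i=\exp(-\delta\|i\|)\chi_O(i)$ and $\delta_K=\min\{1,\delta\e\diam K\}$. By \eqref{defA},
\[
\e\sum_i(a_i-b_i)\varphi_i=\sum_{j,K}\beta(K)M_{j,K},
\]
where $M_{j,K}$ is an average of quantities $(\varphi_{y}-\varphi_{x})+(\varphi_{x'}-\varphi_{y'})$. Here $x,y$ are maximum points and $x',y'$ are minimum points in $j+\e K$ of $v,w$ respectively. If $y\in O$ then $x\in O$, so in every case $\varphi_y-\varphi_x\le\delta_K\varphi_y$. If $x'\in O$ then $y'\in O$, so $\varphi_{x'}-\varphi_{y'}\le\delta_K\varphi_{x'}$. Hence $M_{j,K}\le2\delta_K\sum_{j+\e K}\varphi$, and
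\[
\e\inf_O(a-b)\le2\sum_K\beta(K)\,\#K\,\delta_K .
\]
The right-hand side vanishes as $\delta\to0$.
\end{proof}

The next statement extends \cite[Theorem 3.3]{CDM} to clusters.

\begin{proposition}
For $h>0$ and $g\colon\ez\to\R$ there is a unique $v=R_h^\e g$ with $(v-g)/h\in\A_\e(v)$. The map $R_h^\e$ is order preserving.
\end{proposition}

\begin{proof}
Keep finitely many clusters and minimize $TV^\e_\beta(v)+\frac{\e^N}{2h}\sum_{\Omega}(v-g)^2$ among functions vanishing outside a finite box $\Omega$. The minimizer solves the truncated equation in $\Omega$, and $|v-g|$ is bounded there independently of the truncations. A pointwise limit of $v$ and of the vectors $\xi^\pm$, along a subsequence, gives a solution. Comparison, and hence uniqueness, follows from Lemma~\ref{lem:overlap} with $O=\{v-w>\lambda\}$, $\lambda>0$.
\end{proof}

We let $R_h^\e$ and $\A_\e$ act also on functions on $\R^N$, separately on each coset $x+\ez$. Then $R_h^\e$ is odd, commutes with constants and with all translations, and does not increase Lipschitz constants. The following consistency statement is proved in Appendix~\ref{app:cons}.

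\begin{lemma}\label{lem:cons}
For an admissible family and any $T>0$,
\[
\eta_\e(T):=\sup\big\{|R^\e_\tau g(x)-R_\tau g(x)|:\ \tau\le T,\ x\in\R^N,\ g\text{ is $1$-Lipschitz}\big\}\longrightarrow0\quad\text{as }\e\to0 .
\]
\end{lemma}

\subsection{Commutation with erosions}
For a compact set $S=-S$ containing $0$, put $Q_SG(x)=\min_{x+S}G$. Let $(R',\A')$ denote either $(R,\A)$ or $(R^\e,\A_\e)$.

\begin{definition}
We call $(R',S,\Lambda,\omega)$, with $\Lambda>0$ and $\omega\ge0$, a \emph{coupling} if
\begin{equation}\label{coupling}
R^\e_{\mu^2}Q_SG\le Q_SR'_{\nu^2}G+\Lambda(\mu-\nu)^2+\omega\mu^2\qquad\text{on }\ez
\end{equation}
for all $\mu,\nu\ge0$ and all bounded Lipschitz functions $G$ on $\R^N$.
\end{definition}

The model for \eqref{coupling} is the following continuum inequality, proved in Appendix~\ref{app:comm}.

\begin{lemma}\label{lem:comm}
For every norm $\phi$, all $r>0$, $\mu,\nu\ge0$ and every bounded Lipschitz $G$,
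\[
R_{\mu^2}Q_{r\W}G\le Q_{r\W}R_{\nu^2}G+\frac Nr(\mu-\nu)^2 .
\]
\end{lemma}

In the finite range case one passes from the lattice to the continuum with no additive error.

\begin{lemma}\label{lem:lift}
In the finite range case let $Z=\sum_{j=1}^m[-\frac12,\frac12]e_j$. Then $R^\e_hQ_{\e Z}G\le Q_{\e Z}R_hG$ for every $h\ge0$ and every Lipschitz $G$.
\end{lemma}

\begin{proof}
Let $h>0$, $v=R^\e_hQ_{\e Z}G$ and $u=R_hG$. Define $\Gamma\colon\R^m\to\R^N$ by $\Gamma s=\sum_j s_je_j$, and let $\widehat R_h$ be the resolvent in $\R^m$ for the norm $\Phi(q)=\sum_j\beta_j|q_j|$.

The field $z$ associated with $u$ takes values in $\W=\sum_j\beta_j[-1,1]e_j$. So $z=\sum_j\beta_jt_je_j$ with Borel functions $|t_j|\le1$ (take the vector $t$ of least Euclidean norm). The field $(\beta_j\,t_j\circ\Gamma)_j$ has divergence $(\Div z)\circ\Gamma$, as one sees by mollifying the $t_j$. Its scalar product with $\nabla(u\circ\Gamma)$ is $\phi(\nabla u)\circ\Gamma=\Phi(\nabla(u\circ\Gamma))$. Hence $u\circ\Gamma=\widehat R_h(G\circ\Gamma)$.

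The equation for $v$ reads
\[
v_i-\frac h\e\sum_j\beta_j\big(\zeta_j(i)-\zeta_j(i-\e e_j)\big)=Q_{\e Z}G(i),
\]
with $|\zeta_j|\le1$ and $\zeta_j(i)(v_{i+\e e_j}-v_i)=|v_{i+\e e_j}-v_i|$. On the cube $\e n+\e(-\frac12,\frac12)^m$, $n\in\Z^m$, put $i=\e\Gamma n$, $\hat v=v_i$ and $\hat g=Q_{\e Z}G(i)$. On the same cube let $\hat z_j$ be the affine function of $s_j$ which equals $\beta_j\zeta_j(i-\e e_j)$ on the lower face and $\beta_j\zeta_j(i)$ on the upper face. The normal component of $\hat z$ is continuous across faces. Where $\hat v$ jumps, it equals $\beta_j$ times the sign of the jump. Therefore $\hat v-h\Div\hat z=\hat g$, $\Phi^\circ(\hat z)\le1$ and $\hat z\cdot D\hat v=\Phi(D\hat v)$, that is, $\hat v=\widehat R_h\hat g$.

The map $\Gamma$ sends the closed cube onto $i+\e Z$, so $\hat g\le G\circ\Gamma$. Proposition~\ref{prop:crof} in $\R^m$ gives $\hat v\le u\circ\Gamma$, which is the claim.
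\end{proof}

\begin{proposition}\label{prop:coupling}
{\rm(i)} In the finite range case, $(R,\e Z+r\W,N/r,0)$ is a coupling for all $\e,r>0$.

{\rm(ii)} For an admissible family there is a constant $C$ with the following property. If $r\in(0,1)$ and $\e$ is small enough, depending on $r$, there is a coupling $(R^\e,S,Cr^{-3},Cr)$ with $S\subseteq CrB$.
\end{proposition}

\begin{proof}
Since $Q_{\e Z+r\W}=Q_{\e Z}Q_{r\W}$, (i) follows from Lemmas~\ref{lem:comm} and~\ref{lem:lift}.

For (ii), let $w=R^\e_{r^2}\|\cdot\|$ and $C_1=C_0+1$. By \eqref{sqrt} and Lemma~\ref{lem:cons}, $|w_i-\|i\||\le C_1r$ for small $\e$. Thus $\A_\e(w)$ contains a function bounded by $\Lambda_0=C_1/r$, and $S_0=\{i\in\ez:w_i<2C_1r\}$ satisfies $0\in S_0\subseteq3C_1rB$. We take $S=S_0-S_0$.

Let $\sigma>0$, $v=R_\sigma^\e Q_SG$ and $a=(v-Q_SG)/\sigma$. We claim that $a\le\Lambda_0$. Given $i$, choose $y\in i+S$ with $G(y)=Q_SG(i)$. Some lattice translate $S_0'$ of $S_0$ satisfies $i\in S_0'\subseteq y+S$, and then $Q_SG\le G(y)$ on $S_0'$. For $\lambda<v_i$ apply Lemma~\ref{lem:overlap} to $v$ and a translate of $w$, with $O=\{v>\lambda\}\cap S_0'$. We get $(\lambda-G(y))/\sigma\le\inf_Oa\le\Lambda_0$, and the claim follows as $\lambda\uparrow v_i$.

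If $0\le\sigma'\le\sigma$, then $v=R^\e_{\sigma'}(Q_SG+(\sigma-\sigma')a)$. Also $R^\e_{\sigma'}Q_SG\le Q_SR^\e_{\sigma'}G$, by comparison with the translates of $G$. Hence
\begin{equation}\label{soft}
R^\e_\sigma Q_SG\le Q_SR^\e_{\sigma'}G+\Lambda_0|\sigma-\sigma'| .
\end{equation}
If $\sigma<\sigma'$, apply this inequality, with the steps exchanged, to $\widetilde G=-Q_SG$. As $-G\le Q_S\widetilde G$, we find $-R^\e_{\sigma'}G\le Q_S(-R^\e_\sigma Q_SG)+\Lambda_0|\sigma-\sigma'|$, which is again \eqref{soft}. It remains to note that $|\mu^2-\nu^2|\le(1+r^{-2})(\mu-\nu)^2+r^2\mu^2$.
\end{proof}

Couplings will be used through the following statement on the curvatures of two level sets.

\begin{lemma}\label{lem:contact}
Let a coupling be given. Let $a\in\A_\e(v)$ and let $P$ be a set of the form $\{v>\lambda\}$. Let $w$ be Lipschitz on $\R^N$, let $b\in\A'(w)$ be bounded and Lipschitz, and put $A=\{w<0\}$. If the set $\Pi=\{(i,y)\in P\times A:\ i-y\in S\}$ is not empty, then for all $\mu,\nu\ge0$
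\[
\inf_{(i,y)\in\Pi}\big(\mu^2a_i-\nu^2b(y)\big)\le\Lambda(\mu-\nu)^2+\omega\mu^2 .
\]
When $\mu=0$, $P$ may be any subset of $\ez$. When $\nu=0$, $A$ may be any open set.
\end{lemma}

\begin{proof}
Call the infimum $I$ and fix $(i_0,y_0)\in\Pi$. Let $H=f\circ w$, where $f\colon\R\to[0,1]$ is nondecreasing and Lipschitz, $f(w(y_0))=0$ and $f(0)=1$. For $i-y\in S$, the quantity $\chi_P(i)-H(y)$ is at most $1$, and it is at most $0$ unless $(i,y)\in\Pi$. Since $a$ and $b$ are bounded, for small $t>0$ we have
\[
\chi_P-t\mu^2a\le Q_S(H-t\nu^2b)+1-tI\qquad\text{on }\ez .
\]
By \eqref{contrast}, $R^\e_{t\mu^2}(\chi_P-t\mu^2a)=\chi_P$ and $R'_{t\nu^2}(H-t\nu^2b)=H$. So \eqref{coupling} yields
\[
\chi_P\le Q_SH+1-tI+t\Lambda(\mu-\nu)^2+t\omega\mu^2 .
\]
At $i_0$ we have $\chi_P=1$ and $Q_SH=0$, whence the result. If $\mu=0$, the functions $v,a$ play no role. If $\nu=0$, $b$ plays no role, and every open set has the form $\{w<0\}$.
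\end{proof}

\section{The minimizing movements scheme}\label{sec:scheme}

\subsection{Barriers for the redistancing operator}
For a $1$-Lipschitz function $u$ on $\ez$, the operator of \cite{CDM}, written for the norm $\|\cdot\|$, is $\sd=\frac12(\sd_++\sd_-)$, where
\[
d_+(u)_i=\inf_{u_j\le0}\big(u_j+\|i-j\|\big),\quad
\sd_+(u)_i=\sup_{u_j\ge0}\big(d_+(u)_j-\|i-j\|\big),\quad
\sd_-(u)=-\sd_+(-u).
\]
It is odd. If $u>0$ everywhere (possibly $u\equiv+\infty$) then $\sd(u)\equiv+\infty$, and symmetrically if $u<0$ everywhere. In the other cases the definitions give the following properties; see \cite[Remark 4.1]{CDM}.
\begin{itemize}
\item[(R1)] Each of the functions $w=u,\ d_+(u),\ \sd_\pm(u)$ is $1$-Lipschitz, with $w\le u$ on $\{u\le0\}$ and $w\ge u$ on $\{u\ge0\}$.
\item[(R2)] If $u_i\le0$, then $\sd_\pm(u)_i=\sup_{u_j\ge0}(w_j-\|i-j\|)$, with $w=d_+(u)$ for $\sd_+$ and $w=u$ for $\sd_-$.
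\end{itemize}

The arithmetic of the mobility enters through
\begin{equation}\label{theta}
B_\ell=\operatorname{conv}\Big\{\frac e{\|e\|}:\ e\in\Z^N,\ 0<\|e\|\le\ell\Big\},\qquad
\theta(\ell)=\inf\{\theta\ge0:\ B\subseteq(1+\theta)B_\ell\}.
\end{equation}

\begin{remark}\label{rem:theta}
For every norm, $\theta(\ell)=O(1/\ell)$. Indeed, let $\varrho=\max\dist(\cdot,\Z^N)$. Given $p$ with $\psi(p)=1$, choose $x\in\partial B$ with $p\cdot x=1$ and $e\in\Z^N$ within distance $\varrho$ of $(\ell-\varrho)x$. Then $\|e\|\le\ell$ and $p\cdot e\ge\ell-2\varrho$, so $B_\ell\supseteq(1-2\varrho/\ell)B$. If $\psi^\circ$ is $C^2$ away from $0$, Taylor's formula gives $\|e\|\le p\cdot e+C/\ell$, so that $\theta(\ell)=O(1/\ell^2)$. Finally $\theta(\ell)=0$ for large $\ell$ if $B$ is a polytope whose vertices are multiples of integer vectors. This is the case when $\psi=\phi$ is given by \eqref{zono} with commensurable weights.
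\end{remark}

For the rest of this section we fix $\ell$ with $\theta:=\theta(\ell)\le\frac14$, and we set
\begin{equation}\label{Theta}
c=2N\ell\e,\qquad \Theta(s)=s+2\theta\big(|s+c|-c\big).
\end{equation}
The function $\Theta$ has slopes $1\pm2\theta$, fixes $-2c$ and $0$, and satisfies $\Theta(s)\ge s-c/2$.

\begin{lemma}\label{lem:tie}
For $x\in\R^N\setminus\{0\}$ and $0<t\le\|x\|$ there is $y\in\ez$ such that
\[
\Big\|y-\frac{tx}{\|x\|}\Big\|\le\frac c2,\qquad \|y\|+\|x-y\|\le\|x\|+\theta t .
\]
\end{lemma}

\begin{proof}
The point $x'=tx/\|x\|$ lies on the boundary of $t'B_\ell$ for some $t'\le(1+\theta)t$. By Carath\'eodory's theorem $x'=\sum_{j=1}^Nt_jf_j$, with $t_j\ge0$, $f_j\in\Z^N$, $\|f_j\|\le\ell$ and $\sum_jt_j\|f_j\|=t'$. Let $y=\sum_j\e[t_j/\e]f_j$. Then $\|x'-y\|\le N\ell\e$ and $\|y\|+\|x'-y\|\le t'$, while $\|x-x'\|=\|x\|-t$.
\end{proof}

In particular every point of $\R^N$ is within distance $c/2$ of a lattice site. The point of the next lemma is that its conclusion contains no error term.

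\begin{lemma}\label{lem:barrier}
Let $\emptyset\ne F\subseteq\R^N$, $\Delta\in(2c,\infty)$ and $D=\dist(\cdot,F)-\Delta$. Let $u$ be $1$-Lipschitz on $\ez$, and assume one of the following:
\begin{itemize}
\item[(i)] $u_i\le\Theta(s)$ whenever $s\in[-2c,0]$ and $D_i<s$;
\item[(ii)] $u_i<0$ whenever $D_i<2c$.
\end{itemize}
Then $\sd(u)\le\Theta(D)$ on $\ez$.
\end{lemma}

\begin{proof}
In both cases $u$ is negative at the sites within distance $c/2$ of $F$. We may suppose that $u$ is not negative everywhere. Let $w$ be any of the functions in (R1).

Assume (i). By (R1) and the continuity of $\Theta$,
\begin{equation}\label{strip}
w_j\le u_j\le\Theta(s)<0\qquad\text{if }s\in[-2c,0)\text{ and }D_j\le s .
\end{equation}
This settles the sites with $-2c\le D_i<0$. For the others we use that $\Theta(s)\le s-\theta c$ when $|s+c|\le c/2$.

Let $D_i\ge0$. Choose $x$ with $i-x\in\overline F$ and $\|x\|=D_i+\Delta$, and apply Lemma~\ref{lem:tie} with $t=D_i+c$. The number $s=\|x-y\|-\Delta$ satisfies $|s+c|\le c/2$ and $D_{i-y}\le s$. Hence
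\[
w_i\le w_{i-y}+\|y\|\le s-\theta c+\|y\|\le D_i+\theta t-\theta c=(1+\theta)D_i\le\Theta(D_i).
\]

Let $D_i<-2c$, and consider any $j$ with $u_j\ge0$. By \eqref{strip}, $D_j\ge0$. So Lemma~\ref{lem:tie} applies with $x=j-i$ and $t=-c-D_i\in(c,\|x\|)$. Now $s=D_i+\|y\|$ satisfies $|s+c|\le c/2$ and $D_{i+y}\le s$. Hence
\[
w_j-\|x\|\le s-\theta c+\|x-y\|-\|x\|\le D_i+\theta(t-c)\le\Theta(D_i),
\]
and (R2) gives $\sd_\pm(u)_i\le\Theta(D_i)$.

Assume (ii). If $D_j\ge2c$, take the point with $D=c$ on a shortest segment from $j$ to $\overline F$, and a site $j'$ within distance $c/2$ of it. Then $w_{j'}<0$, so $w_j\le\|j-j'\|\le D_j-c/2$. This covers all $j$ with $u_j\ge0$. By (R2), $\sd_\pm(u)\le D-c/2$ at the remaining sites as well, and $D-c/2\le\Theta(D)$.
\end{proof}

\subsection{Comparison with a space-continuous scheme}\label{sec:compar}
Let $u^0$ be $1$-Lipschitz on $\ez$ and define $u^k$ by \eqref{scheme}. Each $u^k$ is $1$-Lipschitz or identically $\pm\infty$. We fix a coupling $(R',S,\Lambda,\omega)$ with $S\subseteq\rho B$, a second time step $\tau>0$ and an open set $A^0$, and we put
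\[
A^n=\{R'_\tau d_{A^{n-1}}<0\},\qquad F^n=A^n+S,\qquad \omega'=8\Lambda\theta^2+2\omega .
\]
The margin by which the $k$-th lattice set contains $F^n$ is defined as
\[
\Delta_{0,n}=\dist\big(\{u^0\ge0\},F^n\big)-2c,\qquad
\Delta_{k,n}=\inf_{-2c\le s\le0}\Big(\dist\big(\{u^k>\Theta(s)\},F^n\big)-s\Big)\quad(k\ge1),
\]
and as $0$ if an index is negative. Lemma~\ref{lem:barrier} says that
\begin{equation}\label{gbound}
\sd(u^k)\le\Theta\big(\dist(\cdot,F^n)-\Delta\big)\qquad\text{for every finite }\Delta\in(2c,\Delta_{k,n}] .
\end{equation}
Apart from oddness, this is the only information on $\sd$ used in this subsection.

\begin{lemma}\label{lem:step}
Let $k,n\ge0$ and $\Delta_{k,n}<\infty$. Let $\mu,\nu\ge0$, with $\mu=0$ if $\Delta_{k-1,n}\le2c$ and $\nu=0$ if $\Delta_{k,n-1}\le2c$. Then
\[
\mu^2\,\frac{\Delta_{k-1,n}-\Delta_{k,n}}h+\nu^2\,\frac{\Delta_{k,n-1}-\Delta_{k,n}}\tau\le2\Lambda(\mu-\nu)^2+\omega'\mu^2,
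\]
where a term with coefficient zero is omitted.
\end{lemma}

\begin{proof}
Fix $\Delta>\Delta_{k,n}$. If $k\ge1$, choose $s\in[-2c,0]$ such that $P=\{u^k>\Theta(s)\}$ satisfies $\dist(P,F^n)<\Delta+s$. If $k=0$, the same inequality holds with $s=2c$ and $P=\{u^0\ge0\}$. So there is $p\in\R^N$ with $\|p\|<\Delta+s$ for which
\[
\Pi=\{(i,y)\in P\times A^n:\ i-y-p\in S\}\ne\emptyset .
\]

Suppose $\mu>0$, and take a finite $\Delta_1\in(2c,\Delta_{k-1,n}]$. By \eqref{gbound} and since $P\neq\emptyset$, the function $g=\sd(u^{k-1})$ is finite, and $a=(u^k-g)/h\in\A_\e(u^k)$. For $(i,y)\in\Pi$ we have $\dist(i,F^n)\le\|p\|$, so
\begin{equation}\label{abound}
ha_i\ge\Theta(s)-\Theta(s+\Delta-\Delta_1)=\vartheta(\Delta_1-\Delta),
\end{equation}
with a number $\vartheta\in[1-2\theta,1+2\theta]$ independent of $(i,y)$. If $\mu=0$ we set $\vartheta=1$.

Suppose $\nu>0$, and take a finite $\Delta_2\in(2c,\Delta_{k,n-1}]$. For $(i,y)\in\Pi$,
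\[
\dist(y+p,A^{n-1})\ge\dist(i,F^{n-1})\ge\Delta_2+s>0 .
\]
Thus $A^{n-1}\ne\R^N$, and $A^{n-1}\neq\emptyset$ because $A^n\neq\emptyset$. The function $d=d_{A^{n-1}}$ is therefore finite, and $d(y)\ge\Delta_2+s-\|p\|\ge\Delta_2-\Delta$. Let $w=R'_\tau d$. Then $b=(w-d)/\tau\in\A'(w)$ is bounded and Lipschitz, and $w(y)<0$ gives
\begin{equation}\label{bbound}
-\tau b(y)\ge\Delta_2-\Delta .
\end{equation}

Apply Lemma~\ref{lem:contact} to $P$ and $A^n+p$, with parameters $\mu/\sqrt\vartheta$ and $\nu$. By \eqref{abound} and \eqref{bbound},
\[
\mu^2\frac{\Delta_1-\Delta}h+\nu^2\frac{\Delta_2-\Delta}\tau\le\Lambda\Big(\frac\mu{\sqrt\vartheta}-\nu\Big)^2+\frac{\omega\mu^2}\vartheta\le2\Lambda(\mu-\nu)^2+\omega'\mu^2,
\]
because $\vartheta\ge\frac12$ and $|\vartheta^{-1/2}-1|\le2\theta$. Finally let $\Delta\downarrow\Delta_{k,n}$, $\Delta_1\uparrow\Delta_{k-1,n}$ and $\Delta_2\uparrow\Delta_{k,n-1}$.
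\end{proof}

We measure the discrepancy between a lattice function $u$ and a function $f$ on $\R^N$ by the largest size of $f$ at a site where the signs disagree:
\[
\err(u,f)=\inf\big\{\lambda\ge0:\ u<0\text{ on }\{f<-\lambda\}\cap\ez,\ \ u>0\text{ on }\{f>\lambda\}\cap\ez\big\}.
\]

\begin{proposition}\label{prop:main}
Assume that $|R'_\tau g-R_\tau g|\le\eta$ for all $1$-Lipschitz $g$. Let $t=\bar kh=\bar n\tau$ with integers $\bar k,\bar n\ge1$, and let
\begin{equation}\label{delta}
\delta=\rho+8N\ell\e+\big(8\Lambda\theta^2+2\omega\big)t+8\Lambda(h+\tau)\log\Big(2+\frac t{h+\tau}\Big).
\end{equation}
Then, for every $1$-Lipschitz $U_0$,
\[
\err\big(u^{\bar k},U^\tau(\cdot,t)\big)\le\err(u^0,U_0)+\delta+\bar n\eta .
\]
\end{proposition}

\begin{proof}
We take $A^0=\{\dist(\cdot,\{u^0\ge0\})>\delta\}$.

\smallskip\noindent\textbf{Step 1.} (A linear recursion.) Let $q_1=\tau/(h+\tau)$ and $q_2=h/(h+\tau)$. For $k\le\bar k$ set
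\[
X_{k,n}=\exp\frac{\Delta_{k,n}-2c-\omega'(t-kh)}{4\Lambda(h+\tau)},\qquad Y_{k,n}=(X_{k,n}-1)^+ .
\]
Note that $Y_{k,n}>0$ implies $\Delta_{k,n}>2c$. We claim that for $k,n\ge0$, not both zero,
\begin{equation}\label{rec}
Y_{k,n}\ge q_1Y_{k-1,n}+q_2Y_{k,n-1}-q_1q_2 .
\end{equation}
Write $X,X_1,X_2$ for $X_{k,n},X_{k-1,n},X_{k,n-1}$, and likewise for $Y$. We may assume $X<\infty$. Define $p_1,p_2$ by
\[
X_1/X=\exp\big(q_2(1-p_1)/2\big),\qquad X_2/X=\exp\big(q_1(1-p_2)/2\big).
\]
In these terms Lemma~\ref{lem:step} reads $\mu^2p_1+\nu^2p_2\ge2\mu\nu$. Hence $p_j\ge0$ if $Y_j>0$, and $p_1p_2\ge1$ if both $Y_1,Y_2>0$. For $p\ge0$ and $q\in[0,1]$, convexity and the inequality $\exp(-x)\ge1-x$ give
\[
\exp\frac{q(1-p)}2\le1+q\Big(\exp\frac{1-p}2-1\Big)\le1+q\,\frac{1-p}{1+p}.
\]
If $Y_1,Y_2>0$, we deduce
\[
\frac{q_1X_1+q_2X_2}X\le1+\frac{2q_1q_2(1-p_1p_2)}{(1+p_1)(1+p_2)}\le1,
\]
and \eqref{rec} follows. If $Y_1>0=Y_2$, then $X_1\le(1+q_2)X$, so
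\[
Y\ge\frac{(Y_1-q_2)^+}{1+q_2}\ge q_1(Y_1-q_2).
\]
The case $Y_2>0=Y_1$ is symmetric, and the case $Y_1=Y_2=0$ is trivial.

\smallskip\noindent\textbf{Step 2.} (The inclusion $A^{\bar n}\cap\ez\subseteq\{u^{\bar k}<0\}$.) By induction on $k+n$, \eqref{rec} gives
\[
Y_{k,n}\ge\binom{k+n}kq_1^kq_2^n\,Y_{0,0}-q_1q_2(k+n).
\]
We have $q_1=\bar k/(\bar k+\bar n)$ and $q_1q_2(\bar k+\bar n)=M$, where $M=t/(h+\tau)$. The standard consequence of Stirling's formula
\[
\binom{k+n}{k}\frac{k^kn^n}{(k+n)^{k+n}}\ge\sqrt{\frac{k+n}{8kn}}\qquad(k,n\ge1)
\]
then yields $Y_{\bar k,\bar n}\ge Y_{0,0}/\sqrt{8M}-M$. Since $\Delta_{0,0}\ge\delta-\rho-2c$, the choice \eqref{delta} ensures $Y_{0,0}\ge(2+M)^2-1>4M^{3/2}$. So $Y_{\bar k,\bar n}>0$ and $\Delta_{\bar k,\bar n}>2c$. Taking $s=-2c$ in the definition of the margin, we get $u^{\bar k}\le-2c$ on $A^{\bar n}\cap\ez$.

\smallskip\noindent\textbf{Step 3.} (Conclusion.) Let $C^n$ be any sets with $C^n\subseteq\{R_\tau d_{C^{n-1}}\le0\}$, and put $r_n=\dist(C^n,\R^N\setminus A^n)$. If $r_{n-1}=\infty$, then $r_n=\infty$. If $0<r_{n-1}<\infty$, then $d_{A^{n-1}}\le d_{C^{n-1}}-r_{n-1}$, so the $1$-Lipschitz function $R_\tau'd_{A^{n-1}}$ is at most $\eta-r_{n-1}$ on $C^n$, and $r_n\ge r_{n-1}-\eta$. Together with Step 2 this shows that
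\begin{equation}\label{chain}
\dist\big(C^0,\{u^0\ge0\}\big)>\delta+\bar n\eta\quad\Longrightarrow\quad u^{\bar k}<0\text{ on }C^{\bar n}\cap\ez .
\end{equation}
Let $\lambda>\err(u^0,U_0)+\delta+\bar n\eta$. With $C^n=T_\tau^n\{U_0\le-\lambda\}$, \eqref{chain} gives $u^{\bar k}<0$ where $U^\tau(\cdot,t)<-\lambda$. Applied to the sequence $-u^k$ and to $C^n=\R^N\setminus T^n_\tau\{U_0\le\lambda\}$, it gives $u^{\bar k}>0$ where $U^\tau(\cdot,t)>\lambda$.
\end{proof}

\section{Convergence of the scheme}\label{sec:conv}

We define the \emph{error of the scheme} $\Err_T(\e,h)$ as the least number in $[0,\infty]$ such that
\[
\err\big(u^k,U(\cdot,kh)\big)\le\err(u^0,U_0)+\Err_T(\e,h)
\]
for all $k\le T/h$ and all $1$-Lipschitz functions $u^0$ on $\ez$ and $U_0$ on $\R^N$. Here $u^k$ is given by \eqref{scheme}, and $U$ is the level set flow of \eqref{law} starting from $U_0$. In particular, with $\lambda=\err(u^0,U_0)+\Err_T(\e,h)$,
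\begin{equation}\label{trap}
\{U(\cdot,kh)<-\lambda\}\cap\ez\ \subseteq\ \{u^k\le0\}\ \subseteq\ \{U(\cdot,kh)\le\lambda\}.
\end{equation}
The initial error vanishes if $u^0$ is the restriction of $U_0$ to the lattice. It is $O(\e)$ if $U_0=d_{E_0}$ and $u^0$ is built from the closed set $E_0$ as in \cite[Section 4.2]{CDM}.

\begin{theorem}\label{th:conv}
Let $\phi$ and $\psi$ be any norms on $\R^N$, and let $(\beta_\e)$ be admissible for $\phi$. Then, for every $T>0$,
\[
\lim_{(\e,h)\to(0,0)}\Err_T(\e,h)=0 .
\]
\end{theorem}

\begin{proof}
Fix $\sigma>0$. We use the couplings of Proposition~\ref{prop:coupling}(ii). For $t\le T$, the number \eqref{delta} is at most
\[
Cr(1+2T)+8Cr^{-3}\theta(\ell)^2T+8Cr^{-3}(h+\tau)\log\Big(2+\frac T{h+\tau}\Big)+8N\ell\e .
\]
Choose first $r$, then $\ell$ (by Remark~\ref{rem:theta}), then an integer $n_0$, so that the first three terms add up to less than $\sigma/2$ whenever $h,\tau\le T/n_0$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:cons}, for each $n\ge n_0$ there is $\e_n>0$ such that
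\begin{equation}\label{fixedn}
\err\big(u^k,U^{t/n}(\cdot,t)\big)\le\err(u^0,U_0)+\sigma\qquad\text{if }\e\le\e_n,\quad h\le T/n_0,\quad 0<t=kh\le T,
\end{equation}
for all data $u^0,U_0$.

Fix such a time $t$. We claim that $|U^{t/n}(x,t)-U^{t/n_0}(x,t)|\le2\sigma$ for all $x$ and all $n\ge n_0$. Otherwise, after translating $U_0$ and adding a constant, $x=0$, one of the two values is larger than $\sigma$ and the other is smaller than $-\sigma$. Run the scheme from $u^0=U_0$ on a lattice of mesh less than $\min\{\e_n,\e_{n_0}\}$. By \eqref{fixedn} its $k$-th iterate would be both positive and negative at the origin, which proves the claim.

Letting $n\to\infty$, Theorem~\ref{th:cmnp} gives $|U(\cdot,t)-U^{t/n_0}(\cdot,t)|\le2\sigma$. With \eqref{fixedn} for $n=n_0$ we conclude that $\Err_T(\e,h)\le3\sigma$ for $\e\le\e_{n_0}$ and $h\le T/n_0$.
\end{proof}

\begin{theorem}\label{th:rate}
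Consider the finite range case \eqref{zono}, with arbitrary positive weights and an arbitrary mobility $\psi$, and let $\kappa=\max\phi/\psi$. For all $\e,h,T>0$ and every $\ell$ with $\theta(\ell)\le\frac14$,
\begin{equation}\label{rate}
\Err_T(\e,h)\le\Big(8N\ell+\frac12\sum_{j=1}^m\|e_j\|\Big)\e+\sqrt{32N\kappa\Big(\theta(\ell)^2T+h\log\Big(2+\frac Th\Big)\Big)} .
\end{equation}
In particular, for $\e,h\le\frac12$ and with $C$ independent of $\e$ and $h$,
\[
\Err_T(\e,h)\le C\big(\e^\gamma+\sqrt{h|\log h|}\big),
\]
where
\begin{itemize}
\item[(i)] $\gamma=1/2$ in all cases;
\item[(ii)] $\gamma=2/3$ if $\psi^\circ$ is $C^2$ away from the origin;
\item[(iii)] $\gamma=1$ if $B$ is a polytope whose vertices are multiples of integer vectors, for instance if $\psi=\phi$ and the weights are commensurable.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:main} with the coupling of Proposition~\ref{prop:coupling}(i). Then $\eta=\omega=0$, $\Lambda=N/r$ and $\rho=\kappa r+\frac\e2\sum_j\|e_j\|$. Let $\tau\to0$ along the values $h,h/2,h/3,\dots$. Since $\err(u^k,\cdot)$ is lower semicontinuous under pointwise convergence, Theorem~\ref{th:cmnp} gives
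\[
\Err_T(\e,h)\le\Big(8N\ell+\frac12\sum_j\|e_j\|\Big)\e+\kappa r+\frac{8N}r\Big(\theta(\ell)^2T+h\log\Big(2+\frac Th\Big)\Big).
\]
Minimizing over $r$ we obtain \eqref{rate}. The three special cases follow from Remark~\ref{rem:theta}, with $\ell$ of order $\e^{-1/2}$, $\e^{-1/3}$ and $1$ respectively.
\end{proof}

From \eqref{trap}, Theorem~\ref{th:conv} and the continuity of $U$ we obtain at once the convergence of the evolving sets.

\begin{corollary}
In the setting of Theorem~\ref{th:conv}, let $E_0\notin\{\emptyset,\R^N\}$ be closed, let $U_0=d_{E_0}$, and let $(\e,h)\to(0,0)$ with $\err(u^0,U_0)\to0$. Every Kuratowski cluster point $E$ of the closures of the tubes $\{(i,t):u_i^{[t/h]}\le0\}$ satisfies
\[
\overline{\{U<0\}}\subseteq E\subseteq\{U\le0\}.
\]
If there is no fattening, that is, if the two bounds coincide, the tubes converge to $\{U\le0\}$.
\end{corollary}

\begin{remark}
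Under assumptions (a)--(c) of the introduction, \cite[Theorem 5.2]{CDM} also identifies the limit sets as distributional super- and subflows when fattening occurs. Assumption (c) enters that proof only through the bound on the speed of Wulff shapes in \cite[Proposition 4.12]{CDM}, and we can now prove this bound without it. Let $\psi=\phi$, fix $\ell$, and let $u^0<0$ on $r_0\W\cap\ez$. Use the coupling of Proposition~\ref{prop:coupling}(i), with $A^0$ the interior of $\e\W$. Then $\Delta_{0,0}\ge r_0-r-C\e$, and Lemma~\ref{lem:step} with $\nu=0$ gives $\Delta_{k,0}\ge\Delta_{k-1,0}-3Nh/r$ whenever $\Delta_{k-1,0}>2c$. Hence, with a larger $C$, $u^k<0$ on the Wulff shape of radius $r_0-C\e-3Nkh/r$, as long as this radius is at least $2r$. Consequently \cite[Theorem 5.2]{CDM} holds as stated without (c).
\end{remark}

\section{Optimality of the rates}\label{sec:opt}

In this section we are in the finite range case, and the scheme is run with $\psi=\phi$.

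\begin{remark}[The terms $\e$ and $\sqrt h$ are necessary]
Wulff shapes shrink homothetically, so the flow starting from $\|x\|$ is $(\|x\|^2+2(N-1)t)^{1/2}$.

Let $r_0=\e\min\{\|e\|:e\in\Z^N\setminus\{0\}\}$ and $u^0=U_0=\big|\|\cdot\|-r_0/2\big|-r_0/4$. Then $u^0$ is positive at all sites, so $u^k\equiv+\infty$ for $k\ge1$. By \eqref{relabel}, $U(0,t)=-r_0/4$ when $2(N-1)t=r_0^2/4$. Hence $\liminf_{h\to0}\Err_T(\e,h)\ge r_0/4$ for small $\e$.

Next let $u^0=U_0=\|\cdot\|-\lambda$. By (R1), $\sd(u^0)\ge u^0-C\e$. Lemma~\ref{lem:lift} and oddness then give $u^1\ge R_hU_0-C\e$. The value of $R_h\|\cdot\|$ at the origin is $2N\sqrt{h/(N+1)}$, the associated field being $x/\max\{\|x\|,\sqrt{(N+1)h}\}$; see \cite{CC}. So $u^1$ is positive at the origin whenever $\lambda<2N\sqrt{h/(N+1)}-C\e$, while $U(0,h)=\sqrt{2(N-1)h}-\lambda$. It follows that, for $h\le T$,
\[
\Err_T(\e,h)\ge\Big(\frac{2N}{\sqrt{N+1}}-\sqrt{2(N-1)}\Big)\sqrt h-C\e ,
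\]
and the coefficient of $\sqrt h$ is positive.
\end{remark}

The term $\theta(\ell)$ in \eqref{rate} has a different origin. When many interfaces lie close together, the redistancing sees only short lattice vectors, and the scheme behaves as if the mobility were a rational approximation of $\psi$. We prove this for nearest neighbour interactions on $\Z^3$, with
\[
\phi_\alpha(p)=|p_1|+\alpha|p_2|+|p_3|,\qquad \phi_\alpha^\circ(x)=\max\{|x_1|,|x_2|/\alpha,|x_3|\}.
\]

\begin{theorem}\label{th:lower}
There is an absolute constant $c_0>0$ with the following property. Let $m,q$ be positive integers with $\frac12\le m/q<\alpha\le1$, and suppose that $\sigma=\alpha-m/q$ satisfies $q^2\sigma\le c_0$. Let $\phi=\psi=\phi_\alpha$ and $\e=8q\sigma^2$. Then
\begin{equation}\label{lower}
\Err_1(\e,h)\ge\frac\sigma{54}=\frac1{54}\sqrt{\frac\e{8q}}\qquad\text{for all }h\le\e^2 .
\end{equation}
Consequently, for every positive function $f(\e)=o(\sqrt\e)$ there is a fixed $\alpha$ such that
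\[
\limsup_{\e\to0}\ \inf_{h\le\e^2}\frac{\Err_1(\e,h)}{f(\e)}=+\infty .
\]
\end{theorem}

\begin{proof}
Write $\alpha_*=m/q$ and $X=x_1+x_2$.

\smallskip\noindent\textbf{Step 1.} (An explicit flow.) Consider \eqref{law} with surface tension $\phi_\alpha$ and mobility $\phi_\gamma$, where $\gamma\in\{\alpha,\alpha_*\}$, and put $M=1+\gamma$. We show that the flow starting from $X-|x_3|$ is
\begin{equation}\label{explicit}
X-\max\big\{|x_3|,\sqrt{2Mt}\big\}.
\end{equation}
For $r\ge0$ let $E_r=\{X\le\max\{|x_3|,r\}\}$, and let $d$ be the signed $\phi_\gamma^\circ$-distance to $E_r$. It is a concave function of $(X,x_3)$, nondecreasing in $X$ and even in $x_3$, it tends to $-\infty$ as $|x_3|\to\infty$, and
\[
d^+=\min\Big\{\frac{X-r}M,\frac{X-|x_3|}{M+1}\Big\}^+ .
\]
Define the nondecreasing Lipschitz function $\zeta(X)$ by $\int_\R(d-\zeta)^+dx_3=2\tau$. Then $R_\tau d=\min\{d,\zeta\}$, the associated field being $z=\big(1,\alpha,-\tau^{-1}\int_0^{x_3}(d-\zeta)^+\big)$. Hence $T_\tau E_r=E_{r'}$, where $r'>r$ is determined by $\int_\R d^+(r',x_3)\,dx_3=2\tau$. The formula for $d^+$ gives $(r'-r)^2\le2(M+1)\tau$ and $r'(r'-r)=M\tau+O((r'-r)^2)$. Therefore
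\[
r'^2-r^2=2M\tau+O\big(\sqrt\tau\,(r'-r)\big).
\]
Summing from $r=0$, we see that the parameter after $[t/\tau]$ steps tends to $\sqrt{2Mt}$ as $\tau\to0$. All sublevel sets of $X-|x_3|$ are translates of $E_0$, so Theorem~\ref{th:cmnp} yields \eqref{explicit}.

\smallskip\noindent\textbf{Step 2.} (The datum.) Let $\bar k=[1/h]$ and $t=\bar kh\in[\frac12,1]$, and define $L$ by
\[
\pi L=\sqrt{2(1+\alpha)t}-\sqrt{2(1+\alpha_*)t}.
\]
Then $\sigma/9\le L\le\sigma/5$ and $\e/L\le72c_0$. We take
\[
u^0=U_0=\frac L3\sin\frac{X-|x_3|}L ,
\]
which is $1$-Lipschitz for $\|\cdot\|=\phi_\alpha^\circ$, hence also for the larger norm $\|\cdot\|_*=\phi_{\alpha_*}^\circ$. Let $U$ and $U_*$ be the flows starting from $U_0$ with mobilities $\phi_\alpha$ and $\phi_{\alpha_*}$. They are given by \eqref{explicit} and \eqref{relabel}, and
\begin{equation}\label{opposite}
U_*(\cdot,t)=-U(\cdot,t)\qquad\text{on }\{x_3=0\}.
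\end{equation}

Suppose, for a contradiction, that $\Err_1(\e,h)\le L/6$. If $c_0$ is small, then for $k\le\bar k$ there are, within distance $7L$ of any site, sites where $U(\cdot,kh)>L/6$ and sites where $U(\cdot,kh)<-L/6$. At these sites $u^k$ has the sign of $U(\cdot,kh)$. So for $u=\pm u^k$ all the functions in (R1) are bounded in absolute value by $7L$, and the supremum in (R2) can be restricted to
\begin{equation}\label{short}
\|i-j\|\le15L\le\frac\e{2q\sigma}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} (The scheme also follows $U_*$.) We first observe that
\begin{equation}\label{arith}
|n_1+n_2|\le(1+\alpha_*)\|n\|\qquad\text{for all }n\in\Z^3\text{ with }\|n\|\le\frac1{2q\sigma}.
\end{equation}
Indeed, we may assume $n_1,n_2\ge0$. The inequality is clear if $qn_2\le mn_1$. Otherwise $mn_1\le qn_2-1$, and since $n_2\le\alpha\|n\|$,
\[
n_1+n_2\le\frac{(m+q)\alpha\|n\|-1}m=(1+\alpha_*)\|n\|+\frac{(m+q)\sigma\|n\|-1}m\le(1+\alpha_*)\|n\| .
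\]

Now let $F$ be invariant under all translations parallel to $(1,-1,0)$. We claim that Lemma~\ref{lem:barrier} holds for $u=\pm u^k$, $k\le\bar k$, when $D,c,\Theta$ are defined through $\|\cdot\|_*$, although $\sd$ is still defined through $\|\cdot\|$. For $\|\cdot\|_*$ we can take $\ell=q$, $\theta=0$ and $\Theta(s)=s$. Property (R1) remains true for $\|\cdot\|_*$. The parts of the proof of the lemma which rely only on (R1) give $w_j\le D_j$ on $\{D\ge-2c\}$ in case (i), and on $\{D\ge2c\}$ in case (ii). In both cases this set contains $\{u\ge0\}$. Moreover, if $y=j-i$ satisfies \eqref{short}, the invariance of $F$ and \eqref{arith} give
\[
D_j-D_i\le\max\Big\{\frac{|y_1+y_2|}{1+\alpha_*},|y_3|\Big\}\le\|y\| .
\]
So (R2) yields $\sd_\pm(u)_i\le D_i$ at the remaining sites, and the claim is proved.

We can therefore repeat Section~\ref{sec:compar} and the proof of Theorem~\ref{th:rate} for the sequence $(u^k)_{k\le\bar k}$ with the mobility $\phi_{\alpha_*}$. The only change is that in Proposition~\ref{prop:main} we take $A^0=\{U_0<-\delta\}$, and $A^0=\{U_0>\delta\}$ for $-u^k$, so that all the sets $F^n$ have the required invariance. This $A^0$ is at distance at least $\delta$ from $\{u^0\ge0\}$, and its complement is at positive distance from $\{U_0\le-\lambda\}$ for $\lambda>\delta$, which is all that the proof uses. We obtain, with an absolute constant $C$,
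\[
\err\big(u^{\bar k},U_*(\cdot,t)\big)\le C\Big(q\e+\sqrt{h\log(2+1/h)}\Big)\le C\big(q\e+\e^{3/4}\big).
\]
Since $q\e\le8c_0\sigma$ and $\e\le8\sqrt{c_0}\,\sigma^{3/2}$, this is at most $L/6$ if $c_0$ is small. At a site with $x_3=0$ and $|U(\cdot,t)|>L/6$, the function $u^{\bar k}$ then has the sign of $U(\cdot,t)$ and also that of $U_*(\cdot,t)$. This contradicts \eqref{opposite} and proves \eqref{lower}.

\smallskip\noindent\textbf{Step 4.} (A fixed weight.) Let $\alpha=\sum_{j\ge1}2^{-n_j}$ with $n_1=1$. The $j$-th partial sum has denominator $q_j=2^{n_j}$ and remainder $\sigma_j\le2^{1-n_{j+1}}$. Choose $n_{j+1}>n_j$ inductively so large that $q_j^2\,2^{1-n_{j+1}}\le c_0$, and that $f(\e)\le j^{-1}\sqrt{\e/q_j}$ for all $\e\le32q_j4^{-n_{j+1}}$. The last assertion of the theorem follows from \eqref{lower} along $\e_j=8q_j\sigma_j^2$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:comm}}\label{app:comm}

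We use the following closure property, here and in Appendix~\ref{app:cons}. Let $u_j\to u$ locally uniformly with bounded Lipschitz constants, let $z_j\to z$ weakly-$*$ in $L^\infty$ with $\phi^\circ(z)\le1$, and let $\Div z_j$ converge locally uniformly. Integration by parts shows that $z_j\cdot\nabla u_j\to z\cdot\nabla u$ in distributions. By lower semicontinuity,
\begin{equation}\label{closure}
z_j\cdot\nabla u_j\ge\phi(\nabla u_j)-o(1)\quad\Longrightarrow\quad z\in\partial\phi(\nabla u)\ \text{ a.e.}
\end{equation}

By \eqref{sqrt} we may assume $\mu,\nu>0$. For $\delta>0$ let $F(p)=(\phi*\varrho_\delta)(p)+\delta|p|^2$, where $\varrho_\delta$ is an even mollifier of radius $\delta$. Then $F$ is smooth, its Hessian is bounded and uniformly positive definite, and $\phi\le F\le\phi+C\delta+\delta|p|^2$. Its Legendre transform $F^*$ is smooth and satisfies
\begin{equation}\label{Fstar}
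F^*\le0\ \text{ on }\W,\qquad F^*(\zeta)\ge\frac1{4\delta}\min_{\zeta'\in\W}|\zeta-\zeta'|^2-C\delta .
\end{equation}
Let $v,w$ be the bounded solutions in $\R^N$ of
\[
v-\mu^2\Div\nabla F(\nabla v)=Q_{r\W}G,\qquad w-\nu^2\Div\nabla F(\nabla w)=G .
\]
By the standard theory of uniformly elliptic equations \cite{GT}, they exist, are unique, and are of class $C^2$ with bounded first and second derivatives. By comparison with constants and with translates, their sup norms and Lipschitz constants do not exceed those of $G$. Since $\nabla F(p)\cdot p\ge F(p)-F(0)\ge\phi(p)-C\delta$ and $\nabla F(p)-2\delta p\in\W$, \eqref{closure} and the uniqueness in Proposition~\ref{prop:crof} show that
\begin{equation}\label{smoothlim}
v\to R_{\mu^2}Q_{r\W}G,\qquad w\to R_{\nu^2}G\qquad\text{locally uniformly as }\delta\to0 .
\end{equation}

The function $\Psi(x,y)=v(x)-w(y)-rF^*\big((x-y)/r\big)$ is $C^2$ and bounded above. So it has a maximizing sequence $(x_j,y_j)$ along which $\nabla\Psi\to0$ and $D^2\Psi\le o(1)I$. The points $\zeta_j=(x_j-y_j)/r$ are bounded by \eqref{Fstar}, and we may assume $\zeta_j\to\zeta$. Then $\nabla v(x_j)$ and $\nabla w(y_j)$ both tend to $p=\nabla F^*(\zeta)$. Evaluating $D^2\Psi$ on vectors of the form $(\mu e,\nu e)$ we get
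\[
\mu^2D^2v(x_j)-\nu^2D^2w(y_j)\le\frac{(\mu-\nu)^2}rD^2F^*(\zeta)+o(1)I .
\]
Multiply by $D^2F(p)=D^2F^*(\zeta)^{-1}$, take the trace and use the two equations:
\[
(v-Q_{r\W}G)(x_j)-(w-G)(y_j)\le\frac Nr(\mu-\nu)^2+o(1).
\]
Consequently
\[
\sup\Psi\le\frac Nr(\mu-\nu)^2+\sup_{x,y}\Big(Q_{r\W}G(x)-G(y)-rF^*\Big(\frac{x-y}r\Big)\Big).
\]
Since $G$ is Lipschitz, \eqref{Fstar} shows that the last supremum is at most $C'\delta$, with $C'$ independent of $\delta$. It also shows that $v(x)-w(y)\le\sup\Psi$ whenever $x-y\in r\W$. The lemma now follows from \eqref{smoothlim}. \qed

\section{Proof of Lemma \ref{lem:cons}}\label{app:cons}

Both resolvents commute with translations and constants. By compactness it is enough to consider a sequence $\e\to0$, steps $\tau_\e\to\tau\in[0,T]$ and $1$-Lipschitz functions $g_\e\to g$ locally uniformly, and to show that along a subsequence both $R_{\tau_\e}g_\e(0)$ and $R^\e_{\tau_\e}g_\e(0)$ tend to $R_\tau g(0)$. For the former this follows from \eqref{sqrt}, \eqref{closure} and uniqueness. For the latter we adapt the construction of the limit field in \cite[Section 5]{CDM}. Let $u_\e=R^\e_{\tau_\e}g_\e$, so that $u_\e-g_\e=\tau_\e a_\e$ on $\ez$, with $a_\e\in\A_\e(u_\e)$ given by vectors $\xi^\pm$.

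By \eqref{local} there are $\delta_\e\to0$ such that the sum in \eqref{local}, with $\delta=\delta_\e$, is $o(\delta_\e)$. The clusters with $\e\diam K>\delta_\e$ then contribute $o(1)$ to $\phi_{\beta_\e}$ and, uniformly, to $a_\e$. We write $\sum'$ for sums over the other clusters. As $\phi_{\beta_\e}\to\phi$, the sums $\sum_K\beta_\e(K)\diam K$ are bounded. Define
\[
z_\e(j)={\sum_K}'\beta_\e(K)\sum_{e\in K}\big(\xi^+_{j,K}-\xi^-_{j,K}\big)(e)\,e,\qquad
I_\e(\varphi,w)=\e^{N-1}\sum_j\varphi(j){\sum_K}'\beta_\e(K)\osc_{j+\e K}w .
\]
We have $z_\e\cdot p\le\phi_{\beta_\e}(p)$ for all $p$. So the piecewise constant extensions of $z_\e$ converge weakly-$*$, along a subsequence, to a field $z$ with $\phi^\circ(z)\le1$. For $0\le\varphi\in C_c^\infty(\R^N)$, \eqref{defA} and Taylor's formula give
\begin{equation}\label{weak}
-\e^N\sum_ja_\e\varphi=\e^N\sum_jz_\e\cdot\nabla\varphi+o(1).
\end{equation}
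The functions $u_\e$ are $1$-Lipschitz, so \eqref{weak} implies that they are locally bounded, and we may assume $u_\e\to u$ locally uniformly. Then $u-g=\tau\Div z$. If $\tau=0$ we are done.

Let $\tau>0$, so that $a_\e\to\Div z$ locally uniformly. Testing \eqref{defA} with $\varphi u_\e$ we get in the same way
\[
-\e^N\sum_ja_\e\varphi u_\e=I_\e(\varphi,u_\e)+\e^N\sum_ju_\e z_\e\cdot\nabla\varphi+o(1),
\]
and therefore $I_\e(\varphi,u_\e)\to\int\varphi\,z\cdot\nabla u$.

Let $\varrho$ be a mollifier of radius $\delta\le1$ and $w_\e(x)=\e^N\sum_j\varrho(x-j)u_\e(j)$. Then $w_\e\to\varrho*u$ in $C^2_{\rm loc}$, so $I_\e(\varphi,w_\e)\to\int\varphi\,\phi(\nabla(\varrho*u))$. The oscillation is sublinear and $u_\e$ is $1$-Lipschitz, hence
\[
I_\e(\varphi,w_\e)\le\e^N\sum_j\varrho(j)\,I_\e\big(\varphi(\cdot+j),u_\e\big)\le I_\e(\varphi,u_\e)+C_\varphi\delta+o(1).
\]
Letting $\e\to0$ and then $\delta\to0$, we obtain $\int\varphi\,\phi(\nabla u)\le\int\varphi\,z\cdot\nabla u$. Thus $z\in\partial\phi(\nabla u)$ a.e., and $u=R_\tau g$. \qed

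\end{document}
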